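\documentclass[12pt]{amsart}

\usepackage{amsmath, amssymb, amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\e}{{\bf e}}
\newcommand{\ba}{{\bf a}}
\newcommand{\bb}{{\bf b}}
\newcommand{\bK}{{\bf K}}
\newcommand{\bbA}{{\mathbb A}}
\newcommand{\bbP}{{\mathbb P}}
\newcommand{\bbF}{{\mathbb F}}
\newcommand{\cI}{{\mathcal I}}
\newcommand{\sep}{{\rm sep}}

\DeclareMathOperator{\ed}{ed}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\Sym}{S}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\trdeg}{trdeg}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Fr}{Fr}
\numberwithin{equation}{section}

\begin{document}

\title[Inseparable extensions and their ground fields]{Essential dimension of inseparable extensions over auxiliary and prescribed fields}
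\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 12F15, 12F20, 14G17}
\keywords{inseparable field extension, essential dimension, jump degree, degree of imperfection}

\begin{abstract}
Let $k$ be a field of characteristic $p>0$. Reichstein and Shukla computed the largest essential dimension $\tau$ of an inseparable field extension $L/K$ of type $(n,\e)$, as $K$ ranges over all fields containing $k$. We strengthen their theorem in two ways. First, we ask how large an auxiliary extension of $K$ must be in order to reduce $L/K$ to $m$ parameters. We find the $p$-part of the required degree for every $m\geqslant 1$, and the degree itself for every $m \geqslant n-1$. Second, we prescribe the field $K$ and the separable part of $L/K$. The maximum is then $\min\{\trdeg(K/k),\tau\}$ if $K/k$ is finitely generated, and also if $K/k$ is separable and $[K:K^p]$ exceeds an explicit threshold. Below this threshold a correction term appears. We prove a lower bound containing this term and show that the bound is sharp.
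\end{abstract}

\maketitle

\section{Introduction}

Fix a base field $k$ of characteristic $p>0$. Algebras will be commutative and associative with $1$, and fields will contain $k$ unless we say otherwise. A finite-dimensional $K$-algebra $A$ \emph{descends} to a subfield $K_0\subset K$ if $A\simeq A_0\otimes_{K_0}K$ for some $K_0$-algebra $A_0$. The least value of $\trdeg(K_0/k)$ for which this happens is the \emph{essential dimension} $\ed(A/K)$. We write $A_{K'}$ for the $K'$-algebra $A\otimes_KK'$. The least value of $\ed(A_{K'})$, for $K'/K$ finite of degree prime to $p$, is denoted by $\ed_p(A/K)$. We also set $\ed_\sep(A/K)=\ed(A_{K^\sep})$, so that
\[ \ed_\sep(A/K)\leqslant \ed_p(A/K)\leqslant \ed(A/K). \]

Let $L/K$ be a finite inseparable field extension and $S$ be the separable closure of $K$ in $L$. One says that $L/K$ has type $(n,\e)$ if $[S:K]=n$ and the Pickert exponents of $L/S$ are $\e=(e_1,\dots,e_r)$. Here $e_1\geqslant\dots\geqslant e_r\geqslant1$; the definition is recalled in Section~\ref{sect.presentations}. Put
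\[ s_i=e_1+\dots+e_i, \qquad N=np^{s_r}=[L:K], \qquad \tau=n\sum_{i=1}^r p^{s_i-ie_i}. \]
The essential dimension of separable extensions was studied by J.~Buhler and Z.~Reichstein~\cite{BR}. For inseparable extensions, Reichstein and A.~K.~Shukla proved the following; see Theorems 1.2 and 7.1 in~\cite{RS}.

\begin{theorem} \label{thm.RS}
As $K$ ranges over all fields containing $k$ and $L/K$ over all extensions of type $(n,\e)$, the maximum of $\ed(L/K)$ and the maximum of $\ed_p(L/K)$ are both equal to $\tau$.
\end{theorem}

This theorem leaves two questions open. What can be gained from an auxiliary extension of $K$ whose degree is divisible by $p$? And what is the maximum over one given field $K$?

To make the first question precise, consider the finite extensions $K'/K$ such that $\ed(L_{K'})\leqslant m$. Here $L_{K'}$ need not be a field. Let $d_m(L/K)$ be the least value of $[K':K]$, and $d_{m,p}(L/K)$ be the least value of the $p$-part of $[K':K]$. Denote their maxima over all extensions of type $(n,\e)$ by $d_m(n,\e)$ and $d_{m,p}(n,\e)$. For torsors under finite groups, the numbers $d_m$ are the \emph{jump degrees} of Shukla~\cite{Sh1, Sh2}, a variant of invariants introduced by B.~Farb, M.~Kisin and J.~Wolfson~\cite{FKW, FW}.

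Let $Q_1\geqslant\dots\geqslant Q_\tau$ be the list obtained by writing down $p^{e_i}$ exactly $np^{s_i-ie_i}$ times, for $i=1,\dots,r$. Set
\[ D_m=Q_{m+1}Q_{m+2}\cdots Q_\tau \qquad (0\leqslant m\leqslant\tau). \]
Our first result is as follows.

\begin{theorem} \label{thm.aux}
Let $0\leqslant m\leqslant\tau$.

\smallskip
(a) There is an extension $L/K$ of type $(n,\e)$, independent of $m$, such that $D_m$ divides the inseparable degree of every finite extension $K'/K$ with $\ed(L_{K'})\leqslant m$.

\smallskip
(b) $d_{m,p}(n,\e)=D_m$ for every $m\geqslant1$.

\smallskip
(c) $d_m(n,\e)=D_m$ for every $m\geqslant n-1$. If $p$ is odd and $n\geqslant5$, this holds for every $m\geqslant n-3$.

\smallskip
(d) $d_0(n,\e)=n!\,D_0$.
\end{theorem}

For the second question, fix a field $K$ and a separable field extension $S/K$ of degree $n$. Write $[K:K^p]=p^\delta$, where $\delta\leqslant\infty$ is the degree of imperfection. We assume that $\delta\geqslant r$, since otherwise $K$ has no extensions of type $(n,\e)$. Define
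\[ \tau(S/K,\e)=\max\{\ed(L/K)\mid L/S \text{ is purely inseparable of type } \e\}, \]
and define $\tau_\sep(S/K,\e)$ in the same way, with $\ed_\sep$ in place of $\ed$.

\begin{theorem} \label{thm.fixed}
Assume that either

\smallskip
(i) $K/k$ is finitely generated, or

(ii) $K/k$ is separable and $p^{\delta e_r}>rN$.

\smallskip\noindent
Then for every $S/K$ as above,
\[ \tau(S/K,\e)=\tau_\sep(S/K,\e)=\min\{\trdeg(K/k),\,\tau\}. \]
\end{theorem}

Separability of $K/k$ is automatic if $k$ is perfect. When the inequality in (ii) fails, the role of $\tau$ passes to the smaller number
\[ \tau_\delta=n\sum_{i=1}^rp^{s_i-ie_i}-\Bigl\lfloor \frac{rN}{p^{\delta e_r}}\Bigr\rfloor . \]

\begin{theorem} \label{thm.small}
Assume that $K/k$ is separable and $r\leqslant\delta<\infty$. Write $[K:kK^p]=p^\gamma$, and let $l$ be the number of indices $i$ with $e_i=e_r$. Then

\smallskip
(a) $\tau(S/K,\e)\geqslant\tau_\sep(S/K,\e)\geqslant\min\{\trdeg(K/k),\,\tau_\delta\}$.

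\smallskip
(b) If $lp^{(\delta-r)e_r}>r$, then $\tau_\sep(S/K,\e)\leqslant\tau_\delta+\gamma$. If, in addition, $K=kK^p$, then
\[ \tau_\sep(S/K,\e)=\min\{\trdeg(K/k),\,\tau_\delta\}. \]

(c) $\tau(S/K,\e)\leqslant\tau-\lfloor lN/p^{\delta e_r}\rfloor+\gamma+\ed(S/K)$.
\end{theorem}

We add several comments on these statements.

\smallskip
(1) Theorem~\ref{thm.RS} is recovered from Theorem~\ref{thm.aux} by taking $m=\tau$ and $m=\tau-1$. For purely inseparable extensions ($n=1$), Theorem~\ref{thm.aux} gives every jump degree. The answer has the same shape as Shukla's formula for abelian groups of order prime to the characteristic; see Theorem A in~\cite{Sh1} and the discussion following it.

\smallskip
(2) The equality $d_m(n,\e)=D_m$ is false for $m<\ed(\Sym_n)$; see Remark~\ref{rem.barrier}. So extending Theorem~\ref{thm.aux}(c) to $m=n-4$ would improve the classical bound $\ed(\Sym_n)\leqslant n-3$.

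\smallskip
(3) If $k$ is perfect, the essential dimensions of extensions of type $(n,\e)$ are exactly the integers $r,r+1,\dots,\tau$; see Corollary~\ref{cor.range}.

\smallskip
(4) Let $k$ be perfect, $K=k((t_1))\cdots((t_\delta))$, $n=1$ and $\e=(e,1)$. By Theorem~\ref{thm.fixed}, the value $\tau=1+p^{e-1}$ is attained over $K$ as soon as $\delta\geqslant e+3$. On the other hand, for fixed $\delta$ and large $e$, Theorem~\ref{thm.small}(c) shows that a positive proportion of the $\tau$ parameters can always be removed.

\smallskip
(5) The threshold in Theorem~\ref{thm.fixed}(ii) is sharp. Let $k=\bbF_p(t_1,\dots,t_\delta)$, and let $S=K$ be the separable closure of $\bbF_p((t_1))\cdots((t_\delta))$. Then $\tau(S/K,\e)=\tau_\delta$ whenever $lp^{(\delta-r)e_r}>r$. For $p>r$, this condition just says that $\delta>r$.

\smallskip
(6) We do not determine $d_m(n,\e)$ for the values of $m$ left out of Theorem~\ref{thm.aux}(c) and (d). Below the threshold, our upper and lower bounds on $\tau(S/K,\e)$ do not meet for every field $K$.

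\smallskip
The lower bound in~\cite{RS} is deduced from an inequality of D.~Tossici and A.~Vistoli~\cite{TV} for non-smooth group schemes. We use two other methods. The first counts generators of the splitting field of $L/S$, an object introduced by R.~Rasala~\cite{Ra}. It behaves well under auxiliary extensions, but it never gives a bound larger than $\delta$. The second compares truncated Taylor expansions of the structure constants of $L$ with those of a descent of $L$. It applies even when $\tau$ is exponentially larger than $\delta$.

Here is the plan of the paper. Section~\ref{sect.presentations} describes inseparable extensions by generators and relations. Section~\ref{sect.splitting} develops the first method, and Section~\ref{sect.upper} completes the proof of Theorem~\ref{thm.aux}. The second method occupies Section~\ref{sect.taylor}, where the proof of Theorem~\ref{thm.fixed} is completed. The upper bounds of Theorem~\ref{thm.small} are proved in Section~\ref{sect.small}.

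\section{Presentations of extensions of type $(n,\e)$}
\label{sect.presentations}

From now on $q_i=p^{e_i}$ and $q=q_r$. Powers of a tuple, such as $c^q$, are taken entry by entry. Let $\cI_i$ be the set of multi-indices $I=(I_1,\dots,I_{i-1})$ with $0\leqslant I_j<q_j/q_i$. It has $p^{s_i-ie_i}$ elements. Let $\cI$ be the set of pairs $(i,I)$ with $1\leqslant i\leqslant r$ and $I\in\cI_i$, so that $n|\cI|=\tau$.

Given a ring $R$ of characteristic $p$ and $a\in R^{\cI}$, let $A_R(a)$ be the $R$-algebra with generators $x_1,\dots,x_r$ and relations
\begin{equation} \label{e.relations}
x_i^{q_i}=\sum_{I\in\cI_i}a_{i,I}\,x^{q_iI} \qquad (i=1,\dots,r).
\end{equation}
We call an $r$-tuple $y$ in an $R$-algebra a \emph{frame} if the monomials $y^J$, with $0\leqslant J_i<q_i$, form an $R$-basis. Thus $x$ is a frame of $A_R(a)$.

\begin{lemma} \label{lem.frame}
Let $R$ be a field and $y$ be a frame of $A=A_R(a)$. Write $y_j=\sum_Jc_{j,J}x^J$, where $c\in R^{rp^{s_r}}$.

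\smallskip
(a) The monomials $y^{q_iI}$, $I\in\cI_i$, form a basis of the subalgebra $R[A^{q_i}]$ generated by all $q_i$-th powers. Hence $y$ satisfies relations of the form~\eqref{e.relations} with unique coefficients $b\in R^{\cI}$, and $A\simeq A_R(b)$.

\smallskip
(b) $b=\Phi(a,c^q)$. Here $\Phi$ is a tuple of rational functions over $\bbF_p$, depending only on $\e$, whose denominators do not vanish at $(a,c^q)$.

\smallskip
(c) If $a=0$, then each $b_{i,I}$ is a $q_i$-th power in $R$.
\end{lemma}

\begin{proof}
(a) The algebra $R[A^{q_i}]$ is generated by the elements $z_j=x_j^{q_i}$. For $j<i$, the $j$-th relation expresses $z_j^{q_j/q_i}$ as a polynomial in $z_1,\dots,z_{j-1}$. For $j\geqslant i$, its $(q_i/q_j)$-th power expresses $z_j$ as such a polynomial. Hence the $x^{q_iI}$ form a basis of $R[A^{q_i}]$. The $y^{q_iI}$ are the same number of linearly independent elements of this algebra.

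(b), (c) We have $y_j^{q_i}=\sum_Jc_{j,J}^{q_i}x^{q_iJ}$. So the coordinates of $y_i^{q_i}$ and of the $y^{q_iI}$ in the basis $\{x^{q_iI}\}$ are universal polynomials over $\bbF_p$ in $a$ and $c^{q_i}$. By Cramer's rule, $b_{i,I}$ is a quotient of two such polynomials, with non-zero denominator. This gives (c), and also (b), because $q$ divides $q_i$.
\end{proof}

Taking $i=1$ in part (a), we see that the $q_1$-th power of every element of $A$ is a scalar. In particular, $A$ is local.

A \emph{normal generating sequence} of a finite purely inseparable extension $L/S$ is a sequence of generators $x_1,\dots,x_r$ such that each $x_i$ has the largest possible degree $p^{e_i}>1$ over $S(x_1,\dots,x_{i-1})$. We will use three results of G.~Pickert~\cite{Pi}; see Propositions 6 and 8 and Theorem 1 in~\cite{Ra}. Every generating set of $L/S$ contains a normal generating sequence. The \emph{type} $\e=(e_1,\dots,e_r)$ does not depend on the sequence. Finally, every such sequence satisfies relations of the form~\eqref{e.relations}, so that $L=A_S(a)$. Conversely, if $A_S(a)$ is a field, then it has type $\e$ over $S$ by Lemma~\ref{lem.frame}(a).

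The next lemma describes Rasala's splitting field~\cite{Ra}.

\begin{lemma} \label{lem.split}
Let $R$ be a field. Then $A_R(a)\simeq A_R(0)$ if and only if each $a_{i,I}$ is a $q_i$-th power in $R$.
\end{lemma}

\begin{proof}
Necessity follows from Lemma~\ref{lem.frame}(c). Conversely, the elements $x_i-\sum_Ia_{i,I}^{1/q_i}x^I$ generate $A_R(a)$ and satisfy the relations of $A_R(0)$. The two algebras have the same dimension.
\end{proof}

For $\ba=(a^{(1)},\dots,a^{(n)})\in(R^{\cI})^n=R^\tau$, set $A_R(\ba)=\prod_{\nu}A_R(a^{(\nu)})$. We number the entries of $\ba$ as $\ba_1,\dots,\ba_\tau$, in such a way that $\ba_j$ is a coefficient of a relation with $q_i=Q_j$.

Suppose $S/K$ is separable of degree $n$, with embeddings $\sigma_1,\dots,\sigma_n\colon S\to K^\sep$, and $L=A_S(a)$. In this situation $\ba$ will always denote $(\sigma_1(a),\dots,\sigma_n(a))$. Then $L_{K'}\simeq A_{K'}(\ba)$ for every field $K'$ containing all the $\sigma_\nu(S)$.

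\begin{lemma} \label{lem.descent}
Let $K_0\subset K'$ be separably closed fields, and let $A_0$ be a $K_0$-algebra with $A_0\otimes_{K_0}K'\simeq A_{K'}(\ba)$. Then $A_0\simeq A_{K_0}(\bb)$ for some $\bb\in K_0^\tau$ such that
\begin{equation} \label{e.factorwise}
A_{K'}(a^{(\nu)})\simeq A_{K'}(b^{(\nu)}) \qquad (\nu=1,\dots,n).
\end{equation}
In particular, if $\ed(A_{K'}(\ba))\leqslant m$, then~\eqref{e.factorwise} holds for some $\bb\in (K')^\tau$ with $\trdeg(k(\bb)/k)\leqslant m$.
\end{lemma}

\begin{proof}
The local factors of $A_0$ have purely inseparable residue fields over $K_0$, so they stay local over $K'$. Thus $A_0=\prod A_{0,\nu}$ with $A_{0,\nu}\otimes_{K_0}K'\simeq A_{K'}(a^{(\nu)})$. The frames of $A_{K'}(a^{(\nu)})$ form a non-empty Zariski open set. Since $K_0$ is infinite, one of them lies in $A_{0,\nu}^r$, and its coefficients $b^{(\nu)}$ lie in $K_0$. For the last assertion, take $K_0$ to be the separable closure in $K'$ of a field of transcendence degree $\leqslant m$ to which $A_{K'}(\ba)$ descends.
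\end{proof}

Our examples over a prescribed $S/K$ will come from the following family. Let $t_1,\dots,t_\delta\in K$ be finitely many $p$-independent elements, with $\delta\geqslant r$. They need not form a full $p$-basis. Let $\omega_1=1,\omega_2,\dots,\omega_n$ be a $K$-basis of $S$ consisting of $q$-th powers; one exists because $S/K$ is separable. Put $B=\tau q^\delta$. For $f=(f_{i,I,\nu,H})\in K^B$, define $a(f)\in S^{\cI}$ by
\begin{equation} \label{e.family}
a(f)_{i,I}=\sum_{\nu=1}^n\omega_\nu\sum_{H}f_{i,I,\nu,H}^q\,t^H,
\end{equation}
where $H$ ranges over $\{0,\dots,q-1\}^\delta$.

\begin{lemma} \label{lem.field}
There is a non-zero polynomial $\Delta$ over $K$ in $B$ variables such that $A_S(a(f))$ is a field whenever $\Delta(f)\neq0$.
\end{lemma}

\begin{proof}
Being local, $A_S(a(f))$ is a field if and only if no non-zero element has zero $p$-th power. This means that the elements $(\omega_\nu x^J)^p$ are linearly independent over $K^p$. Their coordinates in the $K$-basis $\{\omega_\nu x^J\}$ are polynomials in $f^q$ over $K$. Expand the coefficients of these polynomials in a basis of $K$ over $K^p$. The condition then says that a certain matrix, whose entries are polynomials in $f^q$ over $K^p$, has rank $N$.

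The condition holds for some $f$. Indeed, we can arrange that $a(f)_{i,0}=t_i$ and that all other coefficients vanish. The algebra is then the field $S(t_1^{1/q_1},\dots,t_r^{1/q_r})$. Take $\Delta$ to be an $N\times N$ minor which does not vanish at this $f$.
\end{proof}

\section{Lower bounds from splitting fields}
\label{sect.splitting}

We write $\Omega_F$ for the space of K\"ahler differentials of a field $F$ over $\bbF_p$. Let $L=A_S(a)$ be an extension of $K$ of type $(n,\e)$. Inside an algebraic closure $\overline K$, let $\bK$ be the separable closure of $K\overline k$. For $i\geqslant0$, let $\rho_i$ be the dimension of the subspace of $\Omega_{\bK}$ spanned by those $d\ba_j$ for which $Q_j>p^i$.

\begin{proposition} \label{prop.rank}
Let $\bK'/\bK$ be a finite extension such that $\ed(L_{\bK'})\leqslant m$. Then
\[ \log_p[\bK':\bK]\geqslant\sum_{i\geqslant0}\max\{0,\,\rho_i-m\}. \]
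In particular, $\ed_\sep(L/K)\geqslant\rho_0$.
\end{proposition}

The proof rests on a differential form of the count of generators in~\cite{BM}.

\begin{lemma} \label{lem.generators}
If $E/F$ is a purely inseparable extension generated by $g$ elements, then the kernel of $E\otimes_F\Omega_F\to\Omega_E$ has dimension at most $g$ over $E$.
\end{lemma}

\begin{proof}
By induction we may assume that $E=F[X]/(X^{p^e}-w)$ with $e\geqslant1$. Then $\Omega_E$ is the quotient of $(E\otimes_F\Omega_F)\oplus E\,dX$ by the span of $dw$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop.rank}]
The field $\bK'$ is separably closed and purely inseparable over $\bK$. Choose $\bb\in(\bK')^\tau$ as in Lemma~\ref{lem.descent}, with $\trdeg(k(\bb)/k)\leqslant m$, and put
\[ E=\bK'(\bb_1^{1/Q_1},\dots,\bb_\tau^{1/Q_\tau}). \]
By Lemma~\ref{lem.split}, $A_E(a^{(\nu)})\simeq A_E(b^{(\nu)})\simeq A_E(0)$ for each $\nu$. By the same lemma, $E$ contains every $\ba_j^{1/Q_j}$.

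The field $\overline k(\bb_1^{1/Q_1},\dots,\bb_\tau^{1/Q_\tau})$ has a separating transcendence basis $u$ over $\overline k$, with at most $m$ members. The extension $E/\bK'(u)$ is both separable and purely inseparable. Hence $E=\bK'(u)$.

Set $K_i=\bK\cdot(\bK')^{p^i}$ and $[K_i:K_{i+1}]=p^{g_i}$. Then $\sum_ig_i=\log_p[\bK':\bK]$. Since $K_{i+1}=\bK K_i^p$, there is a set $v$ of $g_i$ elements with $K_i=\bK K_i^p(v)$. Iterating this equality gives $K_i=\bK(v)$. Thus the field
\[ E_i=\bK E^{p^i}=K_i(u^{p^i}) \]
is generated over $\bK$ by at most $g_i+m$ elements. If $Q_j>p^i$, then $\ba_j$ is a $p$-th power in $E_i$, so $d\ba_j$ vanishes in $\Omega_{E_i}$. Lemma~\ref{lem.generators} gives $\rho_i\leqslant g_i+m$. Summing over $i$ proves the inequality. For the last assertion, take $\bK'=\bK$ and note that $\bK$ contains $K^\sep$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.aux}(a) and (d)]
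(a) Let $\ba=(a^{(1)},\dots,a^{(n)})$ consist of $\tau$ independent variables over $k$. Let $\Sym_n$ permute the $n$ blocks, and let $\Sym_{n-1}$ be the stabilizer of the first block. Put
\begin{equation} \label{e.generic}
K=k(\ba)^{\Sym_n},\qquad S=k(\ba)^{\Sym_{n-1}},\qquad L=A_S(a^{(1)}).
\end{equation}
The relations~\eqref{e.relations} can be solved for the coefficients $a^{(1)}_{i,0}$. So $A_{k[\ba]}(a^{(1)})$ is a polynomial ring over $k$. It follows that $A_{k(\ba)}(a^{(1)})$ is a field, and hence so is $L$.

The $d\ba_j$ are linearly independent in $\Omega_{\bK}$, so $\rho_i=|\{j : Q_j>p^i\}|$. As the $Q_j$ are non-increasing,
\[ \sum_{i\geqslant0}\max\{0,\rho_i-m\}=\sum_{i\geqslant0}|\{j>m : Q_j>p^i\}|=\log_pD_m. \]
Given $K'/K$ with $\ed(L_{K'})\leqslant m$, embed $K'$ in $\overline K$ and apply Proposition~\ref{prop.rank} to $\bK'=\bK K'$. The degree $[\bK':\bK]$ is at most the inseparable degree of $K'/K$. The latter is therefore a power of $p$ which is at least $D_m$.

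(d) For any extension of type $(n,\e)$, we can first adjoin the conjugates of $S$ and then the roots $\ba_j^{1/Q_j}$. The total degree is at most $n!\,D_0$. By Lemma~\ref{lem.split}, the resulting algebra descends to $k$.

Conversely, let $L/K$ be as in~\eqref{e.generic}, and suppose $\ed(L_{K'})=0$. Put $K''=K'\overline k$. Then $L_{K''}$ descends to $\overline k$, so $L_{K''}\simeq A_{K''}(0)^n$ by Lemmas~\ref{lem.descent} and~\ref{lem.split}. Counting local factors, we see that $K''$ contains all the conjugates of $S$. By Lemma~\ref{lem.split}, it also contains every $\ba_j^{1/Q_j}$. Hence $[K':K]\geqslant[K'':K\overline k]\geqslant n!\,D_0$.
\end{proof}

\begin{proposition} \label{prop.fg}
If $K/k$ is finitely generated and $[K:K^p]\geqslant p^r$, then
$\tau_\sep(S/K,\e)\geqslant\min\{\trdeg(K/k),\tau\}$.
\end{proposition}

\begin{proof}
The space $\Omega_{\bK}$ has dimension $\trdeg(K/k)$ and is spanned by the differentials of a $p$-basis of $K$. Choose finitely many members $t_1,\dots,t_\delta$ of this $p$-basis, with $\delta\geqslant r$, whose differentials already span $\Omega_{\bK}$. Consider the family~\eqref{e.family}.

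The matrix $(\sigma_\mu(\omega_\nu))$ is invertible, and its entries are $p$-th powers. So the $d\ba_j$ have the same span as the $\tau$ differentials
\[ \sum_Hf_{i,I,\nu,H}^q\,d(t^H). \]
Each of these can be made equal to any of $dt_1,\dots,dt_\delta$, independently of the others. Thus $\rho_0=\min\{\trdeg(K/k),\tau\}$ whenever $f$ avoids the zero set of some non-zero polynomial. Since $K$ is infinite, we can choose such an $f\in K^B$ with $\Delta(f)\neq0$. Now apply Lemma~\ref{lem.field} and Proposition~\ref{prop.rank}.
\end{proof}

\section{Proof of the upper bounds of Theorem~\ref{thm.aux}}
\label{sect.upper}

Let $L/K$ be of type $(n,\e)$. Note that $K$ is imperfect, hence infinite. The case $m=\tau$ of the next proposition is the upper bound in~\cite{RS}, and our proof starts from the same presentation.

\begin{proposition} \label{prop.upper}
For $n\leqslant m\leqslant\tau$, there is a purely inseparable extension $K'/K$ of degree at most $D_m$ such that $\ed(L_{K'})\leqslant m$. For $m=n$ it can be chosen so that, for some $a\in S$,
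\[ L_{K'}\simeq S_{K'}[x]/(x^{q_1}-a)\otimes_k k[x_2,\dots,x_r]/(x_2^{q_2},\dots,x_r^{q_r}). \]
\end{proposition}

\begin{proof}
Let $x_1,\dots,x_r$ be a normal generating sequence of $L/S$. The set of $q_1$-th powers in $S$ contains the $K^{q_1}$-span of a $K$-basis, so it is Zariski dense in the $K$-vector space $S$. After replacing $x_1$ by $x_1+s$ for a suitable $s\in S$, we may thus assume that $a=x_1^{q_1}$ generates $S$ over $K$.

Let $c_1,\dots,c_n$ be the coefficients of the minimal polynomial of $a$. For $i\geqslant2$, write
\[ a_{i,I}=\sum_{\nu=0}^{n-1}c_{i,I,\nu}\,a^{\nu q_i}, \qquad c_{i,I,\nu}\in K. \]
List the $c_{i,I,\nu}$ as $c_{n+1},\dots,c_\tau$, in order of increasing $i$. Put $K'=K(c_j^{1/Q_j} : j>m)$ and
\[ x_i'=x_i-\sum c_{i,I,\nu}^{1/q_i}\,a^\nu x^I\in L_{K'}, \]
where the sum runs over those $(I,\nu)$ for which $c_{i,I,\nu}$ comes after $c_m$ in the list.

The $x_i'$ generate $L_{K'}$ over $S_{K'}$. The element $(x_i')^{q_i}$ is the sum of the remaining terms of the $i$-th relation, and if there are any such terms, then $x_j'=x_j$ for all $j<i$. So the $x_i'$ satisfy the original relations with $c_{m+1},\dots,c_\tau$ replaced by $0$. By a dimension count, these relations present $L_{K'}$. Hence $L_{K'}$ descends to $k(c_1,\dots,c_m)$, and for $m=n$ it has the stated form.
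\end{proof}

For $m<n$ we have $D_m=D_n\,q_1^{n-m}$. In view of Theorem~\ref{thm.aux}(a) and Proposition~\ref{prop.upper}, parts (b) and (c) of Theorem~\ref{thm.aux} now follow from the two lemmas below.

In both lemmas $K$ is an infinite field, $S$ is an \'etale $K$-algebra of degree $n$, $Q=q_1$, and $A=S[x]/(x^Q-a)$ with $a\in S$. The isomorphism class of $A$ does not change if we replace $a$ by $u^Qa+s^Q$, where $u\in K^*$ and $s\in S$. Note also that $\tr(s^Q)=\tr(s)^Q$, and that $Q$-th powers of $K$-linearly independent elements of $S$ are linearly independent.

\begin{lemma} \label{lem.classical}
Suppose that $m=n-1$, or that $p$ is odd, $n\geqslant5$ and $m\in\{n-2,n-3\}$. Then $\ed(A_{K'})\leqslant m$ for some extension $K'/K$ of degree at most $Q^{n-m}$.
\end{lemma}

\begin{proof}
First let $m=n-1$. Choose $\omega\in S$ of trace $1$, and adjoin an element $\beta$ with $\beta^Q=1-\tr(a)$. Adding $(\beta\omega)^Q$ to $a$, we may assume that $\tr(a)=1$. The elements $a+s^Q$ with $\tr(s)=0$ are Zariski dense in the hyperplane $\tr=1$, and the discriminant does not vanish identically on this hyperplane. So we may also assume that $a$ generates $S$. Then $A$ is defined over the field generated by the other $n-1$ coefficients of the characteristic polynomial of $a$.

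In the remaining cases we adapt the classical reduction by fractional linear transformations; cf.~\cite{BR}. Let $G$ be the group of affine transformations of the line if $m=n-2$, and $G=\PGL_2$ if $m=n-3$. Since $n\geqslant5$, the group $G$ acts generically freely on the variety of reduced divisors of degree $n$ on $\bbP^1$. Some dense open subvariety $U$ is therefore a $G$-torsor over a $k$-variety $Y$ of dimension $m$; see Theorem 4.7 in~\cite{BF}.

After adding a suitable $s^Q$ to $a$, we may assume that the characteristic polynomial of $a$ defines a divisor $Z\in U(K)$. Then $\Spec(A)=\Fr^{-1}(Z)$, where $\Fr\colon\bbP^1\to\bbP^1$ is the $K$-morphism $x\mapsto x^Q$. Let $K_0\subset K$ be the residue field of the image of $Z$ in $Y$, so that $\trdeg(K_0/k)\leqslant m$. Twist $\bbP^1$ by the fiber of $U\to Y$ over this point. The tautological divisor descends to the twist, and we obtain a pair $(C_0,Z_0)$ over $K_0$ which becomes $(\bbP^1,Z)$ over $K$.

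The curve $C_0$ has a purely inseparable $K_0$-endomorphism $\pi$ of degree $Q$. For the affine group the torsor is trivial, and we take $\pi=\Fr$ in an affine coordinate. For $\PGL_2$ we write $C_0$ as a conic $\alpha X_1^2+\beta X_2^2=X_3^2$ and take
\[ \pi(X_1:X_2:X_3)=(\alpha^{(Q-1)/2}X_1^Q:\beta^{(Q-1)/2}X_2^Q:X_3^Q). \]
In both cases, over $K$ we have $\pi=g\circ\Fr$ for some $g\in G(K)$. After adjoining the $Q$-th roots of $\dim(G)=n-m$ entries of a normalized matrix for $g$, we can write $\pi=\Fr\circ g_1$ with $g_1\in G(K')$. So over $K'$ the scheme $\Fr^{-1}(Z)$ is isomorphic to $\pi^{-1}(Z_0)$, which is defined over $K_0$.
\end{proof}

The second lemma uses Theorem 1 of Reichstein and Vistoli~\cite{RV}, for the group $\Sym_n$ over $\bbF_p$. It says that, after a finite extension of degree prime to $p$, every \'etale algebra in characteristic $p$ descends to a subfield of transcendence degree at most $1$ over $\bbF_p$. The device of moving away from a smooth rational point is also taken from~\cite{DR, RV}.

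\begin{lemma} \label{lem.at-p}
If $1\leqslant m\leqslant n$, then $\ed(A_{K'})\leqslant m$ for some finite extension $K'/K$ whose degree has $p$-part at most $Q^{n-m}$.
\end{lemma}

\begin{proof}
We are free to replace $K$ by extensions of degree prime to $p$. By the theorem just quoted, we may assume that there are a smooth affine curve $X$ over $\bbF_p$, an \'etale map $w\colon X\to\bbA^1$, a finite \'etale cover $Y\to X$, and a point $P\in X(K)$ with fiber $Y_P\simeq\Spec(S)$. Composing $P\colon\bbF_p[X]\to K$ with the $Q$-th power map replaces $S$ by its Frobenius twist. This twist is isomorphic to $S$, because $S$ is \'etale. So we may assume that $w(P)=\beta^Q$ for some $\beta\in K$.

Let $C$ be the $K$-scheme of triples $(u,P',\iota)$, where $u\in\bbA^1$, $P'\in X$,
\[ w(P')=\beta^Q+u^Q\tr(a), \]
and $\iota$ is an isomorphism between $Y_{P'}$ and $\Spec(S)$. The map $u\colon C\to\bbA^1$ is \'etale, and $C$ has a $K$-point with $u=0$. Consider the regular projective model of the component through this point. There the point is linearly equivalent to a divisor supported in the open part of $C$ where $u\neq0$. This divisor has degree $1$, so one of its points has degree prime to $p$. After extending $K$, we may assume that $C$ has a $K$-point $(u,P',\iota)$ with $u\neq0$.

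Now $S$ descends to an algebra $S_0$ over $K_0=k(P')$, and $\trdeg(K_0/k)\leqslant1$. Choose a $K_0$-basis $v_1,\dots,v_n$ of $S_0$ with $\tr(v_1)=1$ and $\tr(v_\nu)=0$ for $\nu>1$. Replace $a$ by $u^Qa+(\beta v_1)^Q$, and write the new $a$ as $\sum c_\nu v_\nu^Q$ with $c_\nu\in K$. Taking traces, we find that $c_1=w(P')\in K_0$.

Over $K'=K(c_{m+1}^{1/Q},\dots,c_n^{1/Q})$ the terms with $\nu>m$ are $Q$-th powers and can be dropped. Thus $A_{K'}$ descends to $K_0(c_2,\dots,c_m)$.
\end{proof}

This completes the proof of Theorem~\ref{thm.aux}.

\begin{remark} \label{rem.barrier}
If $d_m(n,\e)=D_m$, then $m\geqslant\ed(\Sym_n)$. Indeed, take $L/K$ as in~\eqref{e.generic}. Since $S/K$ comes from a faithful linear representation of $\Sym_n$, we have $\ed(S/K)=\ed(\Sym_n)$. Suppose $[K':K]\leqslant D_m$ and $L_{K'}$ descends to a field $K_0$ with $\trdeg(K_0/k)\leqslant m$. By Theorem~\ref{thm.aux}(a), $K'/K$ is purely inseparable, say $(K')^{p^j}\subset K$. The subalgebra $S_{K'}$ is generated by the $q_1$-th powers in $L_{K'}$, so it also descends to $K_0$. Base change along the $p^j$-th power map $K'\to K$ shows that $S$ descends to $kK_0^{p^j}$.
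\end{remark}

\section{Conclusion of the proof of Theorem~\ref{thm.fixed}}
\label{sect.taylor}

Our goal in this section is the following proposition, which contains Theorem~\ref{thm.small}(a).

\begin{proposition} \label{prop.taylor}
Let $K/k$ be separable, and let $\delta\geqslant r$ be an integer with $p^\delta\leqslant[K:K^p]$. Then $\tau_\sep(S/K,\e)\geqslant\min\{\trdeg(K/k),\tau_\delta\}$.
\end{proposition}

We will show that if a member of the family~\eqref{e.family} has small essential dimension, then $f$ lies on a variety from a fixed algebraic family, defined over a field of small transcendence degree. The next lemma produces an $f$ which avoids all such varieties. It is close in spirit to the variety evasive sets of~\cite{DKL}.

\begin{lemma} \label{lem.evasive}
Let $R\subset K$ be a finitely generated $k$-subalgebra, $X=\Spec(R)$, and $x_0\in X(K)$ be the point given by the inclusion. Assume $\dim(X)=m>d\geqslant0$. Let $T$ be an affine space over $k$, and let $W\subset T\times X\times\bbA^B$ be a constructible set whose geometric fibers over $T\times X$ have dimension less than $B-d$. Let $\Delta$ be a non-zero polynomial over $K$ in $B$ variables.

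Then there is an $f\in R^B$ such that $\Delta(f)\neq0$, and $(\varphi,x_0,f)\notin W$ for every $\varphi\in T(\overline K)$ with $\trdeg(k(\varphi)/k)\leqslant d$.
\end{lemma}

\begin{proof}
Fix generators of $R$ and an integer $M>\dim(T)$. Let $P\subset R^B$ be the space of $B$-tuples of polynomials of degree at most $M$ in these generators. As $R$ is infinite, we can take $M$ so large that $\Delta$ does not vanish on $P$. We view $P$ as an affine space over $k$ which parametrizes maps $X\to\bbA^B$. For geometric points $F$ of $P$ and $\varphi$ of $T$, put
\[ X(F,\varphi)=\{x\in X\mid(\varphi,x,F(x))\in W\}. \]
We claim that there is a dense open $P^0\subset P$ such that
\begin{equation} \label{e.good}
\dim X(F,\varphi)<m-d \qquad\text{for all $F\in P^0$ and all $\varphi$.}
\end{equation}

To see this, consider the constructible set of tuples $(F,\varphi,x_1,\dots,x_M)$, where the $x_i$ are distinct points of $X(F,\varphi)$. Evaluation at $M$ distinct points is a surjective linear map $P\to\bbA^{BM}$. Projecting to $(\varphi,x_1,\dots,x_M)$, we see that our set has dimension at most
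\[ \dim(T)+Mm+\dim(P)-M(d+1)<\dim(P)+M(m-d). \]
So its fibers over some dense open $P^0\subset P$ have dimension less than $M(m-d)$. If $\dim X(F,\varphi)\geqslant m-d\geqslant1$ for some $\varphi$, then the fiber over $F$ has dimension at least $M(m-d)$. This proves~\eqref{e.good}.

Since $k$ may be finite, $P^0$ need not have a $k$-point, so we use a curve instead. Choose a $k$-morphism $u\mapsto F_u$ from $\bbA^1$ to $P$ such that the open set $U=\{u\mid F_u\in P^0\}$ is non-empty and $\Delta(F_u(x_0))\in K[u]$ is non-zero. For example, take the coordinates of $F_u$ to be sufficiently rapidly increasing powers of $u$. Choose $g\in R$ transcendental over $k$. We will show that
\[ f=F_{g^h}(x_0)\in R^B \]
has the required properties for all large $h$. Note that $g^h\in U(K)$, and that $\Delta(f)\neq0$ for all but finitely many $h$.

Suppose $(\varphi,x_0,f)\in W$ and $\trdeg(k(\varphi)/k)\leqslant d$. Let $E$ be the algebraic closure of $k(\varphi)$ in $\overline K$. Then
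\begin{equation} \label{e.trdeg}
\trdeg(E(x_0)/E)\geqslant m-d.
\end{equation}
If $g\in E$, then $X(F_{g^h},\varphi)$ is defined over $E$ and contains $x_0$. This contradicts~\eqref{e.good} and~\eqref{e.trdeg}. So $g$ is transcendental over $E$. By~\eqref{e.good}, the set
\[ Z_\varphi=\{(x,u)\in X\times U\mid x\in X(F_u,\varphi)\} \]
has dimension at most $m-d$. It is defined over $E$ and contains $(x_0,g^h)$. By~\eqref{e.trdeg}, this point is a generic point over $E$ of an irreducible component of the closure of $Z_\varphi$. The map $(x,u)\mapsto(g(x),u)$ sends this component onto a dense subset of the plane curve $\{(v,v^h)\}$, which has degree $h$.

On the other hand, the $Z_\varphi$ are the fibers of a single constructible set over $T$, which does not depend on $h$. By noetherian induction, the geometric irreducible components of their closures form finitely many algebraic families. The degrees of the images of these components in the plane are therefore bounded. For large $h$ this is a contradiction.
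\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop.taylor}]
Since $K/k$ is separable, a $p$-basis of $k$ extends to a $p$-basis $\mathcal B$ of $K$. Choose distinct $t_1,\dots,t_\delta\in\mathcal B$, and consider the family~\eqref{e.family}. Put $d=\min\{\trdeg(K/k),\tau_\delta\}-1$. By Lemma~\ref{lem.field}, we may assume that $d\geqslant0$. The inequality $d<\tau_\delta$ says that $(\tau-d)q^\delta>rN$, or equivalently,
\begin{equation} \label{e.count}
d(q^\delta-1)+rN<B-d.
\end{equation}

\emph{Step 1: Taylor expansions.} For a field $E$, write
\[ E[\epsilon]=E[\epsilon_1,\dots,\epsilon_\delta]/(\epsilon_1^q,\dots,\epsilon_\delta^q), \]
and let $\mathfrak m$ be the maximal ideal. It has dimension $q^\delta-1$. The set $\mathcal B$ is also a $p$-basis of $K^\sep$. Hence there is a homomorphism of $(K^\sep)^q$-algebras
\[ \theta\colon K^\sep\to K^\sep[\epsilon] \]
which sends $t_i$ to $t_i+\epsilon_i$ and fixes the other members of $\mathcal B$. It is the identity modulo $\mathfrak m$. Moreover $\theta(k)\subset k[\epsilon]$, because $k$ is generated by $k^q$ and a subset of $\mathcal B$.

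Let $a=a(f)$. The entries of $\theta(\ba)$ are
\[ \sum_{\nu,H}f_{i,I,\nu,H}^q\,\sigma_\mu(\omega_\nu)(t+\epsilon)^H. \]
Identify $K^\sep[\epsilon]^\tau$ with $(K^\sep)^B$ using the monomials in $\epsilon$. The matrix $(\sigma_\mu(\omega_\nu))$ is invertible, and the $(t+\epsilon)^H$ form a basis of $K^\sep[\epsilon]$. Therefore
\begin{equation} \label{e.matrix}
f^q=\Psi\cdot\theta(\ba)
\end{equation}
for a $B\times B$ matrix $\Psi$ over $K^\sep$ which does not depend on $f$.

\smallskip
\emph{Step 2: the effect of a descent.} Suppose $\ed_\sep(A_S(a)/K)\leqslant d$. Choose $\bb\in(K^\sep)^\tau$ as in Lemma~\ref{lem.descent}, so that $K_0=k(\bb)$ has transcendence degree $d'\leqslant d$. Apply Lemma~\ref{lem.frame}(b) to each of the $n$ factors, and continue to write $\Phi$ for the resulting map. We obtain $\ba=\Phi(\bb,c^q)$ with $c\in(K^\sep)^{rN}$. Since $\theta$ fixes $q$-th powers,
\begin{equation} \label{e.theta-a}
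\theta(\ba)=\Phi(\theta(\bb),c^q),
\end{equation}
and the denominators here are units of $K^\sep[\epsilon]$.

The extension $K_0/k$ is finitely generated and separable. Let $z_1,\dots,z_{d'}$ be a separating transcendence basis, and put $\zeta_j=\theta(z_j)-z_j\in\mathfrak m$. Consider the ring
\[ C=K_0[\epsilon][\eta_1,\dots,\eta_{d'}]/(\eta_1^q,\dots,\eta_{d'}^q). \]
There is a homomorphism $k(z)\to C$ which agrees with $\theta$ on $k$ and sends $z_j$ to $z_j+\eta_j$. As $K_0/k(z)$ is \'etale, it extends uniquely to a homomorphism $\widetilde\theta\colon K_0\to C$ which is the identity modulo nilpotents. Since $\zeta_j^q=0$, we may substitute $\zeta_j$ for $\eta_j$. By uniqueness of \'etale lifts, this turns $\widetilde\theta$ into the restriction of $\theta$ to $K_0$. With $\varphi=\widetilde\theta(\bb)$, we conclude that
\begin{equation} \label{e.theta-b}
\theta(\bb)=\varphi(\epsilon,\zeta).
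\end{equation}
Let $T$ be the affine space of $\tau$-tuples of polynomials in $\epsilon_1,\dots,\epsilon_\delta,\eta_1,\dots,\eta_d$, of degree less than $q$ in each variable. Then $\varphi\in T(K_0)$, and so $\trdeg(k(\varphi)/k)\leqslant d$.

\smallskip
\emph{Step 3: the choice of $f$.} Choose a finitely generated $k$-subalgebra $R\subset K$ of dimension greater than $d$ over which the entries of $\Psi$ are integral. Adjoining these entries to $R$ gives a finite cover $\widetilde X$ of $X=\Spec(R)$, on which $\Psi$ is a matrix of regular functions.

Let $W\subset T\times X\times\bbA^B$ be the set of triples $(\varphi,x,v)$ such that
\[ v^q=\Psi(\widetilde x)\cdot\Phi(\varphi(\epsilon,\zeta),w) \]
for some $\widetilde x\in\widetilde X$ over $x$, some $\zeta\in\mathfrak m^d$ and some $w\in\bbA^{rN}$ at which the denominators of $\Phi$ are units. Here $\mathfrak m$ is regarded as an affine space. The set $W$ is constructible by Chevalley's theorem. Since $\widetilde X\to X$ and $v\mapsto v^q$ are finite, the fibers of $W$ over $T\times X$ have dimension at most $d(q^\delta-1)+rN$.

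By~\eqref{e.count}, we can apply Lemma~\ref{lem.evasive}, with $\Delta$ as in Lemma~\ref{lem.field}. For the resulting $f$, the algebra $L=A_S(a(f))$ is a field. If we had $\ed_\sep(L/K)\leqslant d$, then~\eqref{e.matrix}, \eqref{e.theta-a} and~\eqref{e.theta-b} would give $(\varphi,x_0,f)\in W$ with $\trdeg(k(\varphi)/k)\leqslant d$. This contradicts the choice of $f$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.fixed}]
Proposition~\ref{prop.upper}, with $m=\tau$, gives
\[ \tau_\sep(S/K,\e)\leqslant\tau(S/K,\e)\leqslant\min\{\trdeg(K/k),\tau\}. \]
In case (i), the opposite inequality is Proposition~\ref{prop.fg}. In case (ii), we apply Proposition~\ref{prop.taylor} with a finite $\delta$ such that $q^\delta>rN$. For such a $\delta$ we have $\tau_\delta=\tau$.
\end{proof}

The following corollary extends Proposition 9.1 in~\cite{RS}, which treats the case $\tau=r$.

\begin{corollary} \label{cor.range}
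Let $k$ be perfect. An integer $m$ is the essential dimension of an extension of type $(n,\e)$ if and only if $r\leqslant m\leqslant\tau$.
\end{corollary}

\begin{proof}
If $r\leqslant m\leqslant\tau$, apply Theorem~\ref{thm.fixed} to $K=k(t_1,\dots,t_m)$ and any separable extension $S/K$ of degree $n$. Conversely, we know that $\ed(L/K)\leqslant\tau$. Suppose $L/K$ descends to $L_0/K_0$. We may assume that $K_0/k$ is finitely generated. By~\eqref{e.relations}, the $dx_i$ form a basis of $\Omega_{L/K}$. Hence
\[ r=\dim\Omega_{L_0/K_0}\leqslant\dim\Omega_{L_0/k}=\trdeg(K_0/k). \qedhere \]
\end{proof}

\section{The case where $[K:K^p]$ is small}
\label{sect.small}

It remains to prove parts (b) and (c) of Theorem~\ref{thm.small}. We first make two reductions.

\smallskip
(1) Replacing $k$ by an intermediate field $k'$ lowers essential dimension by at most $\trdeg(k'/k)$. Adjoining $\gamma$ elements to $k$, we may assume that $K=kK^p$. Separability of $K/k$ will not be used in this section.

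\smallskip
(2) In part (c) we may also assume, at the cost of $\ed(S/K)$, that $S$ descends to $k$. In part (b) we may replace $K$ by $K^\sep$, which preserves $\delta$ and the equality $K=kK^p$. Then $L$ is replaced by a product of $n$ purely inseparable field extensions of type $\e$.

\smallskip
Put $\kappa=K^q$, so that $[K:\kappa]=q^\delta$ and $K=k\kappa$. The field $k$ is not contained in $K^p$, so it is infinite. It contains a $\kappa$-basis of $K$, together with the $k^q$-span of this basis. Hence $k$ is Zariski dense in the $\kappa$-vector space $K$.

The next lemma is proved by a standard maximal rank argument, which goes back to H.~Flanders~\cite{Fl}.

\begin{lemma} \label{lem.linear}
Let $U\subset K^v$ be a $\kappa$-subspace and $c=\lfloor\dim_\kappa(U)/q^\delta\rfloor$. Then there is a $c\times v$ matrix $\lambda$ with entries in $k$ such that $\lambda(U)=K^c$.
\end{lemma}

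\begin{proof}
Surjectivity is a Zariski open condition over $\kappa$. By density, it suffices to find $\lambda$ with entries in $K$. Choose $\lambda$ so that $\dim_\kappa\lambda(U)$ is maximal, and let $\lambda(u_1),\dots,\lambda(u_j)$ be a basis of $\lambda(U)$, with $u_i\in U$.

Suppose some $w\in K^c$ lies outside $\lambda(U)$. Then $j<\dim_\kappa(U)$, so $\lambda(u)=0$ for some $0\neq u\in U$. Choose a $K$-linear map $\lambda'\colon K^v\to K^c$ with $\lambda'(u)=w$. For all but finitely many $s\in\kappa$, the vectors $(\lambda+s\lambda')(u_i)$ and $w$ are linearly independent over $\kappa$. Since $(\lambda+s\lambda')(u)=sw$, this contradicts maximality.
\end{proof}

Such a matrix $\lambda$ has rank $c$. So if $z\in K^v$ and $\lambda(z)\in k^c$, then
\begin{equation} \label{e.saving}
\trdeg(k(z)/k)\leqslant v-c.
\end{equation}
We will apply this to the coefficients of the last $l$ relations in~\eqref{e.relations}. Put $r_0=r-l$. For a frame $x$, set $y_i=x_i^q$. These relations then read
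\begin{equation} \label{e.last}
y_i=g_i(y_1,\dots,y_{r_0}) \qquad (r_0<i\leqslant r),
\end{equation}
where $g_i$ is a polynomial of degree less than $q_j/q$ in its $j$-th variable $Y_j$.

\begin{proof}[Proof of Theorem~\ref{thm.small}(c)]
Let $L=A_S(a)$. Using a basis of $S$ defined over $k$, we regard $a$ as a tuple of $\tau$ elements of $K$. Then $L$ descends to the field they generate over $k$.

Keep $x_1,\dots,x_{r_0}$ fixed, and let $(y_{r_0+1},\dots,y_r)$ vary in $(L^q)^l$. This is a $\kappa$-vector space of dimension $lN$, and the tuples which come from frames form a non-empty Zariski open subset of it. By Lemma~\ref{lem.frame}(a), taking the coefficients of the $g_i$ embeds $(L^q)^l$ as a $\kappa$-subspace $U$ of $K^v$, where $v=nlp^{s_r-re_r}$.

Choose $\lambda$ as in Lemma~\ref{lem.linear}, with $c=\lfloor lN/q^\delta\rfloor$. Since $\kappa$ is infinite, the linear surjection $\lambda\colon U\to K^c$ maps our open subset onto a non-empty open subset of $K^c$, and the latter meets $k^c$. For a frame which is mapped into $k^c$, the inequality~\eqref{e.saving} gives $\ed(L/K)\leqslant(\tau-v)+(v-c)=\tau-c$.
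\end{proof}

For part (b) we will also vary $x_1,\dots,x_{r_0}$. This leads to non-linear equations, which is why we need $K$ to be separably closed. The following lemma identifies the variations that are useful.

\begin{lemma} \label{lem.variation}
Let $L/K$ be purely inseparable of type $\e$. Then there exist an integer $0\leqslant h\leqslant r$, a frame $x$, an affine $\kappa$-subspace $\mathcal Y\subset(L^q)^r$ through $y=x^q$, and a coordinate subspace $V$ of the $K$-space of all tuples $(g_i)$ as in~\eqref{e.last}, with the following properties.

\smallskip
(a) $\dim_\kappa(\mathcal Y)=(r-h)p^{s_r-h}$ and $\dim_K(V)=lp^{s_r-h}q^{-r}$.

\smallskip
(b) The rational map $\Gamma$ of $\kappa$-varieties which sends $y'\in\mathcal Y$ to the tuple $(g_i')$ defined by~\eqref{e.last} takes values in $V$.

\smallskip
(c) $\Gamma$ is regular at $y$, and its differential at $y$ is injective.
\end{lemma}

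\begin{proof}
Put $F=L^q$ and $M=KF$. For any frame $x$ we have $F=\kappa(y_1,\dots,y_r)$. By Lemma~\ref{lem.frame}(a), $M$ is presented over $K$ by the generators $y_1,\dots,y_{r_0}$ and the first $r_0$ relations~\eqref{e.relations}. These relations involve only $p$-th powers of the $y_j$. So there are $K$-derivations $\partial_j=\partial/\partial y_j$ of $M$ for $j\leqslant r_0$.

Let $\mathfrak d$ be the set of $K$-derivations of $M$ which preserve $F$. Such a derivation is determined by its restriction to $F$. Thus $\mathfrak d$ is an $F$-vector space of $\kappa$-derivations of $F$, closed under commutators and $p$-th powers. Put $h=\dim_F(\mathfrak d)$, and let $F'\subset F$ be the subfield killed by $\mathfrak d$. By Jacobson's correspondence (Section 8.16 in~\cite{Ja}), $[F:F']=p^h$, and $\mathfrak d$ consists of all $F'$-derivations of $F$.

We have $\kappa F^p\subset F'\subset F$ and $[F:\kappa F^p]=[L:KL^p]=p^r$. Choose $r-h$ generators of $F'$ over $\kappa F^p$, and $h$ generators of $F$ over $F'$. Together they generate $F$ over $\kappa$, so their $q$-th roots generate $L$ over $K$. By Pickert's results these roots, suitably ordered, form a normal generating sequence. We take this sequence as our frame $x$.

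Let $\Sigma$ be the set of the $h$ indices $j$ with $y_j\notin F'$. Then $\mathfrak d$ has a basis $\xi_j$, $j\in\Sigma$, with $\xi_j(y_j)=1$ and $\xi_j(y_i)=0$ for $i\neq j$. A non-zero $K$-derivation of $M$ cannot kill all of $y_1,\dots,y_{r_0}$. Hence $\Sigma\subset\{1,\dots,r_0\}$. Define
\[ \mathcal Y=\{y'\in F^r\mid y_j'=y_j\text{ for }j\in\Sigma,\ \ y_i'\in F'\text{ for }i\notin\Sigma\}. \]
Let $V$ consist of the tuples $(g_i)$ in which each variable $Y_j$, $j\in\Sigma$, occurs only with exponents divisible by $p$. Since $[F':\kappa]=p^{s_r-h}$, and $p$ divides $q_j/q$ for $j\in\Sigma$, part (a) holds.

(b) The points $y'$ which come from frames form a dense open subset of $\mathcal Y$ containing $y$. On it, $\Gamma$ is regular by Cramer's rule. For such a $y'$ and $j\in\Sigma$, apply $\xi_j$ to the relation $y_i'=g_i'(y_1',\dots,y_{r_0}')$. We find that $\partial g_i'/\partial Y_j$ vanishes at $(y_1',\dots,y'_{r_0})$. The monomials involved are linearly independent over $K$, so $\partial g_i'/\partial Y_j=0$. Thus $(g_i')\in V$.

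(c) A tangent vector to $\mathcal Y$ is a tuple $\eta\in(F')^r$ with $\eta_j=0$ for $j\in\Sigma$. Differentiating~\eqref{e.last}, we see that $d\Gamma(\eta)$ is the tuple of polynomials $(\dot g_i)$ determined by
\[ \dot g_i(y_1,\dots,y_{r_0})=\eta_i-\sum_{j\leqslant r_0}\eta_j\,\partial_j(y_i) \qquad (r_0<i\leqslant r). \]
Suppose $d\Gamma(\eta)=0$. Then the derivation $\xi=\sum_{j\leqslant r_0}\eta_j\partial_j$ satisfies $\xi(y_i)=\eta_i\in F$ for every $i\leqslant r$. So $\xi\in\mathfrak d$. Since $\xi$ kills $y_j$ for every $j\in\Sigma$, it is zero. Hence $\eta=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.small}(b)]
Now $K$ is separably closed, and hence so is $\kappa$. Let $A=L_1\times\dots\times L_n$, where each $L_\nu/K$ is purely inseparable of type $\e$. We must show that $\ed(A/K)\leqslant\tau_\delta$.

Apply Lemma~\ref{lem.variation} to each $L_\nu$, obtaining $h_\nu$, $\mathcal Y_\nu$, $V_\nu$ and $\Gamma_\nu$. Let $\Gamma\colon\mathcal Y\dashrightarrow V$ be the product of the maps $\Gamma_\nu$, and let $y\in\mathcal Y$ be the base point. Apply Lemma~\ref{lem.linear} to the image of the differential of $\Gamma$ at $y$. We obtain a linear map $\lambda\colon V\to K^c$ with coefficients in $k$, where $c=\lfloor\dim_\kappa(\mathcal Y)/q^\delta\rfloor$. The map of $\kappa$-varieties $\lambda\circ\Gamma$ is smooth at $y$.

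Let $\mathcal Y^0$ be an open neighborhood of $y$ on which $\lambda\circ\Gamma$ is smooth, and whose $\kappa$-points come from frames. Its image is open, so it contains a point of $k^c$. The fiber of $\mathcal Y^0$ over this point is smooth and non-empty. Since $\kappa$ is separably closed, this fiber has a $\kappa$-point.

Use the corresponding frames to present $L_1,\dots,L_n$. Put $b=lq^{\delta-r}-r$, which is at least $1$ by hypothesis. By~\eqref{e.saving} and Lemma~\ref{lem.variation}(a), the coefficients of the relations~\eqref{e.last} generate a field of transcendence degree at most
\[ \dim_K(V)-c=\Bigl\lceil\frac{p^{s_r}}{q^\delta}\sum_{\nu=1}^n\frac{b+h_\nu}{p^{h_\nu}}\Bigr\rceil. \]
Since $b+h\leqslant b(1+h)\leqslant bp^h$ for every integer $h\geqslant0$, this is at most
\[ \Bigl\lceil\frac{Nb}{q^\delta}\Bigr\rceil=nlp^{s_r-re_r}-\Bigl\lfloor\frac{rN}{q^\delta}\Bigr\rfloor. \]
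The other relations have $\tau-nlp^{s_r-re_r}$ coefficients in total. Adding the two contributions gives $\ed(A/K)\leqslant\tau_\delta$. The equality in part (b) follows from this bound and part (a).
\end{proof}

\begin{thebibliography}{FKW}

\bibitem[BM]{BM} M.~F.~Becker and S.~MacLane, \emph{The minimum number of generators for inseparable algebraic extensions}, Bull. Amer. Math. Soc. \textbf{46} (1940), 182--186.

\bibitem[BF]{BF} G.~Berhuy and G.~Favi, \emph{Essential dimension: a functorial point of view (after A.~Merkurjev)}, Doc. Math. \textbf{8} (2003), 279--330.

\bibitem[BR]{BR} J.~Buhler and Z.~Reichstein, \emph{On the essential dimension of a finite group}, Compositio Math. \textbf{106} (1997), 159--179.

\bibitem[DR]{DR} A.~Duncan and Z.~Reichstein, \emph{Versality of algebraic group actions and rational points on twisted varieties}, J. Algebraic Geom. \textbf{24} (2015), 499--530.

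\bibitem[DKL]{DKL} Z.~Dvir, J.~Koll\'ar and S.~Lovett, \emph{Variety evasive sets}, Comput. Complexity \textbf{23} (2014), 509--529.

\bibitem[FKW]{FKW} B.~Farb, M.~Kisin and J.~Wolfson, \emph{Modular functions and resolvent problems}, with an appendix by N.~Harman, arXiv:1912.12536.

\bibitem[FW]{FW} B.~Farb and J.~Wolfson, \emph{Essential dimension relative to branched covers of degree at most $n$}, arXiv:2510.22786.

\bibitem[Fl]{Fl} H.~Flanders, \emph{On spaces of linear transformations with bounded rank}, J. London Math. Soc. \textbf{37} (1962), 10--16.

\bibitem[Ja]{Ja} N.~Jacobson, \emph{Basic algebra II}, second edition, W.~H.~Freeman, New York, 1989.

\bibitem[Pi]{Pi} G.~Pickert, \emph{Inseparable K\"orpererweiterungen}, Math. Z. \textbf{52} (1949), 81--136.

\bibitem[Ra]{Ra} R.~Rasala, \emph{Inseparable splitting theory}, Trans. Amer. Math. Soc. \textbf{162} (1971), 411--448.

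\bibitem[RS]{RS} Z.~Reichstein and A.~K.~Shukla, \emph{Essential dimension of inseparable field extensions}, Algebra Number Theory \textbf{13} (2019), 513--530; arXiv:1806.08425.

\bibitem[RV]{RV} Z.~Reichstein and A.~Vistoli, \emph{Essential dimension of finite groups in prime characteristic}, C. R. Math. Acad. Sci. Paris \textbf{356} (2018), 463--467.

\bibitem[Sh1]{Sh1} A.~Shukla, \emph{The finite-degree profile of essential dimension I: general theory and characteristic prime to $|G|$}, arXiv:2610.07508.

\bibitem[Sh2]{Sh2} A.~Shukla, \emph{The finite-degree profile of essential dimension II: cyclic $p$-groups in characteristic $p$}, arXiv:2610.09298.

\bibitem[TV]{TV} D.~Tossici and A.~Vistoli, \emph{On the essential dimension of infinitesimal group schemes}, Amer. J. Math. \textbf{135} (2013), 103--114.

\end{thebibliography}

\end{document}
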